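\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mdframed}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}{Example}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\OBJ}{\mathrm{OBJ}}
\newcommand{\dTV}{d_{\mathrm{TV}}}

\title{Non-Manipulable Learning in Dynamic Principal-Agent Problems with Private Information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal facing a no-swap-regret learner cannot beat her Stackelberg value $U^*$, provided that the problem is static and the agent has no private information. We show that, with a different learning algorithm, both conditions can be dropped. We study episodic Markov problems in which both players receive private information and the agent's actions move the state. The agent does not know the problem, and sees neither the principal's moves nor her utility. No-regret learning needs exponentially many episodes in this model. Nevertheless:
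(1) There is a learning algorithm that holds every principal to $U^*+o(1)$. After $T$ episodes she gains no more than by committing against an agent who best responds up to an error $\tilde O(\mathrm{poly}/\sqrt T)$, and the dependence on $T$ is optimal.
(2) The same algorithm learns to best respond to every fixed commitment, so the principal can attain $U^*$ up to tie-breaking.
(3) If the agent has no private information, a polynomial-time algorithm holds the principal to her history-dependent commitment value at rate $\tilde O(T^{-1/3})$, however many moves she has.
\end{abstract}

\section{Introduction}

Principal-agent theory predicts the Stackelberg value $U^*$: the principal commits to a strategy and the agent best responds. Does this prediction survive when the agent learns from experience? Lin and Chen \cite{LC}, extending Deng, Schneider and Sivan \cite{DSS}, gave a positive answer for a class of problems that contains Stackelberg games, contract design and Bayesian persuasion. If the agent has no swap regret, the principal can approach $U^*$ and cannot do noticeably better. Such an agent is called \emph{non-manipulable}.

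Their theorem has two restrictions, both of which they single out for future work. First, the agent has no private information. This excludes auctions and screening, where no-swap-regret learners can indeed be manipulated \cite{MMSS}. Second, the environment is static. This excludes any setting in which today's action changes tomorrow's situation. Here the usual tools fail at the start: in Markov games, even external regret stays linear for a number of episodes that is exponential in the episode length \cite{TWYS,LWJ}.

This raises three questions. (1) Is the cap at $U^*$ special to static problems without private information? (2) If not, can the agent enforce it quickly, from his own rewards alone, without knowing the game? (3) Can he do so efficiently?

\paragraph*{Our contributions.}
We study a model that contains Bayesian Stackelberg games, stochastic Stackelberg games, Markov persuasion and dynamic contracts. An episode has $H$ steps. The agent has $n$ triples (state, private observation, action), and the principal has $d$ pairs (private information, move). Let $W_\kappa$ be the principal's optimal commitment utility when she may also choose the agent's response, but pays $\kappa$ per unit of its suboptimality. As $\kappa$ grows, $W_\kappa$ decreases to $U^*$. In static problems it equals $U^*$ for a finite $\kappa$.

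\medskip\noindent\textbf{Result 1} (Theorem~\ref{thm:main}). \emph{There is an algorithm that uses only the agent's own observations and rewards, against which every principal, in every problem, obtains average utility at most $W_\kappa+\kappa\delta$ for all $\kappa\ge1$, where $\delta=\tilde O(\mathrm{poly}(n,H)\sqrt{d/T})$. The guarantee extends to problems that change over time.}

\medskip\noindent\textbf{Result 2} (Theorem~\ref{thm:floor}). \emph{The same algorithm $\delta$-best responds to every fixed commitment. The principal can therefore obtain her robust commitment value, which tends to $U^*$ up to tie-breaking. In static problems the algorithm also has no contextual swap regret.}

\medskip\noindent\textbf{Result 3} (Proposition~\ref{prop:tight}). \emph{No algorithm improves on the dependence on $T$, or on the number of changes, by more than a logarithmic factor.}

\medskip
These results answer (1) and (2). To our knowledge, no polynomial rate of non-manipulability was known in general-sum Markov environments, or for a privately informed agent with bandit feedback. The algorithm comes from a minimax argument and is not efficient. We answer (3) for agents without private information. The benchmark is then the value $U^\dagger\ge U^*$ of history-dependent commitment.

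\medskip\noindent\textbf{Result 4} (Theorem~\ref{thm:efficient}). \emph{If the agent has no private information, a polynomial-time algorithm holds the principal to $U^\dagger+\tilde O(T^{-1/3})$ and best responds to every fixed commitment. Its approximation error and running time do not depend on $d$.}

\paragraph*{Some intuitions.}
No-regret learning is hard because the principal can correlate her moves across the steps of an episode. The agent then faces a partially observed process. But both players' utilities depend only on the distribution of play at each single step. Once the agent fixes a memoryless policy, any behavior of the principal produces the same single-step distributions as some memoryless commitment. It is enough to best respond to this \emph{averaged} commitment. It depends on the agent's own policy, so we need a fixed point.

The agent does not know the averaged commitment, and it changes every episode. By the minimax theorem we may give him a prior. Because commitments can be averaged, he need only best respond to the principal's expected behavior \emph{given the problem}. We show that whenever he fails to do so, he gains information about the problem. There is only a polynomial amount of such information, even though the principal's strategy is arbitrarily complex.

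The efficient algorithm rests on a different idea. The agent values each state at his average payoff over the previous block of visits to it. A committed principal could keep this value as a promise, by replaying that block. Chaining the replays gives a commitment that the agent nearly obeys and that pays the principal almost what she actually earned.

\paragraph*{Structure of the paper.}
Section~\ref{sec:model} defines the model. Section~\ref{sec:reduction} proves Results 1 to 3, and Section~\ref{sec:efficient} proves Result 4. Section~\ref{sec:apps} gives applications, and Section~\ref{sec:discussion} discusses what remains open.

\subsection{Related Works}

For agents with private types, Mansour et al.\ \cite{MMSS} showed that low polytope swap regret implies non-manipulability. The known rates for that notion are exponential in the number of types, or decay only logarithmically in $T$ \cite{DDFG,PR}. Arunachaleswaran et al.\ \cite{ACM} characterized non-manipulability by profile swap regret and obtained efficient $\sqrt T$ algorithms, which Anagnostides et al.\ \cite{AFF} improved. These two works are the closest to ours in their goal. They treat static games, and their agent knows his utility function and observes the principal's move. Collina et al.\ \cite{CFLW} study several learners at once.

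In Markov games with hidden opponent moves, the established benchmark is the agent's maximin value. Tian et al.\ \cite{TWYS} attain it efficiently with regret $T^{2/3}$. Appel and Kosoy \cite{AK} attain it inefficiently with regret $\sqrt T$. These works are the closest in their feedback model. Their guarantee corresponds to a principal whose utility is opposite to the agent's, and we claim nothing new for that case. We cap all principals at once, although their utilities are never observed. Earlier substitutes for regret in stochastic games use approachability with observed moves \cite{MS}. Optimal commitment in dynamic problems, with a best-responding agent, is studied in \cite{Let,BCMM,GMMR}.

Our proofs build on known ideas. Passing from a minimax problem to a Bayesian one, and bounding errors by information gain, follows \cite{RV,BDKP,LS}. The Cauchy--Schwarz step resembles the analysis of tabular MDPs in \cite{FKQR}. Matching visit probabilities with a memoryless policy is classical \cite{DS}. Best responding to a Markov model fitted to one's own play recalls Berk--Nash equilibrium \cite{EP}. The algorithm of Section~\ref{sec:efficient} is a variant of V-learning, and its replay argument adapts the certified policies of \cite{BJY,JLWY}. Those works certify equilibria of self-play, whereas we must also preserve the utility that the opponent actually earned.

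\section{Dynamic Principal-Agent Problem with a Learning Agent}\label{sec:model}

\subsection{Dynamic Principal-Agent Problem}

Fix a finite state set $S$, partitioned into layers $S_1=\{s_1\},S_2,\dots,S_H$, and let $S_{H+1}=\{\bot\}$. The agent has a finite observation set $Z$ and a finite action set $A$. Write $n=|S||Z||A|$.

A \emph{problem} $P$ consists of finite sets $\Theta$ and $B$ and tables $\mu,q,p,u$. Its \emph{size} is $d=|\Theta||B|$. An episode starts at $s_1$ and proceeds as follows.

\begin{mdframed}[frametitle={One step, at a state $s\in S_h$}]
\begin{enumerate}
\item[(1)] The principal privately observes $\theta\sim\mu_s$ and chooses a move $b\in B$.
\item[(2)] The agent privately observes $z\sim q_s(\cdot\mid\theta,b)$ and chooses an action $a\in A$.
\item[(3)] The agent's reward $r\in\{0,1\}$ and the next state $s'\in S_{h+1}$ are drawn from $p_s(\cdot\mid\theta,b,z,a)$. The principal obtains $u_s(\theta,b,z,a)\in[0,1]$.
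\end{enumerate}
\end{mdframed}

The observation $z$ can contain both a private type and a signal from the principal. Binary rewards lose no generality, since the agent can round a reward in $[0,1]$ at random. Let $v_s(\theta,b,z,a)$ be the mean of $r$.

A \emph{commitment} $\pi$ specifies probabilities $\pi_s(b\mid\theta)$. A \emph{policy} $\rho$ specifies probabilities $\rho(a\mid s,z)$. Let $U(\pi,\rho)$ and $V(\pi,\rho)$ be the expected episode totals of the principal and the agent. Against a commitment the agent faces a Markov decision process, so some policy is optimal among all his strategies. Define
\[
V^*(\pi)=\max_\rho V(\pi,\rho),\qquad \gap(\pi,\rho)=V^*(\pi)-V(\pi,\rho).
\]
The Stackelberg value is $U^*=\max\{U(\pi,\rho):\gap(\pi,\rho)=0\}$.

\subsection{Learning Agent}

The players interact for $T$ episodes, and the principal does not commit. She knows the problem and the agent's algorithm. Her move may depend on her current $\theta$ and on the whole past, including the agent's earlier observations, actions and rewards.

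The agent knows only $S,Z,A,H,T$. He sees the states and his own observations, actions and rewards. Let $\bar U_T$ and $\bar V_T$ be the players' expected average utilities per episode.

We allow the problem to change. A \emph{scenario} is a partition of the episodes into intervals, with one problem for each interval, all fixed in advance. Let $P_t$ be the problem in episode $t$. The \emph{total size} $k$ of a scenario is the sum of the sizes of its problems, one term per interval. A single unchanging problem has $k=d$.

\section{Reduction from Learning to Approximate Best Response}\label{sec:reduction}

\subsection{Dynamic Problems with Approximate Best Response}

Following \cite{LC}, define
\[
\overline{\OBJ}(\delta)=\max_{\pi}\max_{\rho:\,\gap(\pi,\rho)\le\delta}U(\pi,\rho),
\qquad
\underline{\OBJ}(\delta)=\sup_{\pi}\min_{\rho:\,\gap(\pi,\rho)\le\delta}U(\pi,\rho).
\]
The values $\overline{\OBJ}(0)=U^*$ and $\underline{\OBJ}(0)$ differ only in how the agent breaks ties. We work with the Lagrangian form of the first objective,
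\[
W_\kappa(P)=\max_{\pi,\rho}\big\{U(\pi,\rho)-\kappa\cdot\gap(\pi,\rho)\big\}.
\]
If $\overline{\OBJ}(\delta)\le U^*+\kappa\delta$ for all $\delta$, then $W_\kappa=U^*$. The following lemma is proved in Appendix~\ref{app:sens}.

\begin{lemma}\label{lem:sens}
In every problem, $W_\kappa\downarrow U^*$ as $\kappa\to\infty$, and $\underline{\OBJ}(\delta)\uparrow\underline{\OBJ}(0)$ as $\delta\to0$. If $H=1$, then $W_\kappa=U^*$ for all sufficiently large $\kappa$.
\end{lemma}

\subsection{Upper Bound on the Principal's Utility}

Throughout, $C$ denotes a sufficiently large absolute constant.

\begin{theorem}\label{thm:main}
For every $S,Z,A,H,T$ and every parameter $k_0\ge1$, there is a learning algorithm with the following property. For every scenario of total size $k$, every strategy of the principal, and every $\kappa\ge1$,
\[
\bar U_T\le\frac1T\sum_{t=1}^TW_\kappa(P_t)+\kappa\delta,
\qquad
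\delta=Cn\sqrt{\frac{H^3|S|}{T}}\Big(\sqrt{k_0}+\frac{k}{\sqrt{k_0}}\Big)\ln(2knT).
\]
\end{theorem}

For a single problem of size $d$, the choice $k_0=d$ gives $\delta=\tilde O(n\sqrt{H^3|S|d/T})$. An agent who does not know $d$ can take $k_0=1$ and lose a factor $\sqrt d$. Choosing $\kappa=\delta^{-1/2}$ in the bound shows that $\bar U_T\le U^*+o(1)$. Optimizing over $\kappa$ bounds $\bar U_T$ by $\delta$ plus the concave envelope of $\overline{\OBJ}$ at $\delta$.

The core of the proof concerns one episode of a Bayesian problem. Let $(\omega,\xi)$ be a hidden pair with a known, finitely supported distribution. The variable $\omega$ determines a problem $P^\omega$. The principal's move is a function of $(\omega,\xi)$, the episode so far, and her current $\theta$. Let $\tau$ be the agent's \emph{trajectory}, meaning everything he sees in the episode.

\begin{lemma}\label{lem:one}
For every $\gamma\in(0,1)$ there is a policy $\rho$ under which the principal's expected utility in the episode is at most
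\[
\E\big[W_1(P^\omega)\big]+4\sqrt{nH^3\,I(\omega;\tau)}+\gamma H^2,
\]
where $I$ denotes mutual information.
\end{lemma}

The information is about $\omega$ alone. The agent need not learn $\xi$, which will contain the principal's strategy.

\begin{proof}
Call each state $s$ and each triple $(s,z,a)$ a \emph{slot}. The \emph{outcome} of a slot $s$ is the observation $z$. The outcome of a slot $(s,z,a)$ is the pair $(r,s')$. There are at most $2n$ slots. They form $2H$ levels, and an episode visits one slot on each level.

An \emph{environment} $M$ assigns to each slot $e$ a distribution $M_e$ over outcomes. It is a Markov decision process for the agent. Write $V(M,\sigma)$ for the value of a policy $\sigma$ in $M$, and $m(e;M,\sigma)$ for its probability of visiting $e$. For fixed $M$, the value is linear in these probabilities. Every commitment induces an environment. Any conditional distribution given an event of probability zero is taken to be uniform.

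\medskip\noindent\emph{Step 1: averaging the principal.}
Let $\Gamma$ be the set of policies that give every action probability at least $\gamma/|A|$. Suppose the agent follows $\rho\in\Gamma$. Define:
\begin{itemize}
\item $\pi^\omega_s(b\mid\theta)$, the probability that the principal's rule would answer $\theta$ with $b$, given $\omega$ and given that $s$ is visited;
\item $M^\omega$, the environment induced by the commitment $\pi^\omega$ in $P^\omega$;
\item $\bar M_e$, the distribution of the outcome of $e$, given only that $e$ is visited.
\end{itemize}
These objects depend on $\rho$. They have three properties.

(a) Given $\omega$, the tuple $(s,\theta,b,z,a,r,s')$ at each step has the same law as when $\pi^\omega$ is played against $\rho$. This follows by induction on the step. Given the state, $\theta$ is independent of the past, so $(\theta,b)$ has law $\mu_s(\theta)\pi_s^\omega(b\mid\theta)$. The remaining coordinates are generated from $(s,\theta,b)$ by the tables and by $\rho$, neither of which uses the past.

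(b) Without conditioning on $\omega$, the pair (slot, outcome) on each level has the same law as under $(\bar M,\rho)$. This follows by induction on the level, since $\rho$ has no memory.

(c) $M^\omega$ and $\bar M$ are continuous in $\rho\in\Gamma$. Indeed, all policies in $\Gamma$ have full support, so the set of events of probability zero does not depend on $\rho$. The conditional probabilities given other events are ratios of continuous functions with positive denominators.

By (a), the principal's expected utility is $\E[U(\pi^\omega,\rho)]$, which is at most $\E[W_1(P^\omega)]+\E[\gap(\pi^\omega,\rho)]$. It remains to choose $\rho$ so that the expected gap is small.

\medskip\noindent\emph{Step 2: a fixed point.}
Consider tuples $(\rho,(\sigma^\omega)_\omega)$ of policies in $\Gamma$. Given such a tuple, compute $M^\omega$ and $\bar M$ from $\rho$, and put $m^\omega(e)=m(e;\bar M,\sigma^\omega)$. Map the tuple to the set of all $(\tilde\rho,(\tilde\sigma^\omega)_\omega)$, again with entries in $\Gamma$, that satisfy two conditions:
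\begin{itemize}
\item $\tilde\sigma^\omega=(1-\gamma)g+\gamma\cdot\mathrm{uniform}$, for some policy $g$ supported at every $(s,z)$ on the maximizers of the optimal $Q$-function of $M^\omega$;
\item $\tilde\rho(a\mid s,z)\sum_{a'}\E[m^\omega(s,z,a')]=\E[m^\omega(s,z,a)]$ for all $s,z,a$.
\end{itemize}
The second condition can be met within $\Gamma$. Where the sum is positive it makes $\tilde\rho(\cdot\mid s,z)$ an average of the $\sigma^\omega(\cdot\mid s,z)$, and elsewhere it is vacuous. So the correspondence has nonempty convex values. By (c) its graph is closed. Kakutani's theorem gives a fixed point, which we use from now on.

Induction on the level, using the second condition, shows that
\begin{equation}\label{eq:match}
\bar m(e):=m(e;\bar M,\rho)=\E[m^\omega(e)]\quad\text{for every slot }e.
\end{equation}
Thus $V(\bar M,\rho)=\E[V(\bar M,\sigma^\omega)]$. By (a) and (b), the agent's expected reward equals both $\E[V(M^\omega,\rho)]$ and $V(\bar M,\rho)$. The first condition gives $V(M^\omega,\sigma^\omega)\ge V^*(\pi^\omega)-\gamma H^2$. Combining these,
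\begin{equation}\label{eq:gap}
\E[\gap(\pi^\omega,\rho)]\le\gamma H^2+\E\big[V(M^\omega,\sigma^\omega)-V(\bar M,\sigma^\omega)\big].
\end{equation}

\medskip\noindent\emph{Step 3: from values to distances.}
Let $\Delta^\omega_e=\dTV(M^\omega_e,\bar M_e)$. Couple the runs of $\sigma^\omega$ in $M^\omega$ and in $\bar M$. They separate with probability at most $\sum_em^\omega(e)\Delta_e^\omega$, and total rewards lie in $[0,H]$. So the expectation on the right of \eqref{eq:gap} is at most $H\,\E[\sum_em^\omega(e)\Delta_e^\omega]$. By \eqref{eq:match}, slots with $\bar m(e)=0$ contribute nothing. Over the other slots, Cauchy--Schwarz gives
\begin{align}
\E\Big[\sum_em^\omega(e)\Delta^\omega_e\Big]
&\le\Big(\sum_e\frac{\E[m^\omega(e)^2]}{\bar m(e)}\Big)^{1/2}\Big(\sum_e\bar m(e)\,\E[(\Delta^\omega_e)^2]\Big)^{1/2}\nonumber\\
&\le\sqrt{2n}\,\Big(\sum_e\bar m(e)\,\E[(\Delta^\omega_e)^2]\Big)^{1/2}.\label{eq:cs}
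\end{align}
The last step uses $m^\omega(e)\le1$ and \eqref{eq:match}.

\medskip\noindent\emph{Step 4: from distances to information.}
Recall that distributions $F,G$ satisfy $\dTV(F,G)^2\le\|\sqrt F-\sqrt G\|_2^2\le\mathrm{KL}(F\|G)$. Fix $\omega$ and a level. Let $D^\omega$ be the KL divergence of the law of $\tau$ given $\omega$ from the law of $\tau$. Let $m'(e)$ be the probability of visiting $e$ given $\omega$.

By (a) and (b), the pair (slot, outcome) has law $m'M^\omega$ given $\omega$, and law $\bar m\bar M$ unconditionally. As functions of this pair,
\[
\sqrt{\bar m}\big(\sqrt{M^\omega}-\sqrt{\bar M}\big)
=\big(\sqrt{m'M^\omega}-\sqrt{\bar m\bar M}\big)+\big(\sqrt{\bar m}-\sqrt{m'}\big)\sqrt{M^\omega}.
\]
The $\ell_2$ norm of the first term on the right is the Hellinger distance between the two laws of the pair. That of the second is the Hellinger distance between the two laws of the slot. By data processing, each is at most $\sqrt{D^\omega}$. Hence the sum of $\bar m(e)(\Delta_e^\omega)^2$ over the level is at most $4D^\omega$.

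Summing over the $2H$ levels and using $\E[D^\omega]=I(\omega;\tau)$ bounds \eqref{eq:cs} by $4\sqrt{nH\,I(\omega;\tau)}$. Substituting in \eqref{eq:gap} proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to treat $\kappa=1$. The agent never sees $u$, so the general case follows by replacing $u$ with $u/\kappa$. We may also assume $k\le\sqrt{k_0T}$, since otherwise $\delta\ge H$ and the claim is trivial.

Round every table to a grid. Appendix~\ref{app:round} shows that this changes $\bar U_T-\frac1T\sum_tW_1(P_t)$ by at most $1/T$, for all strategies of both players. It also shows that the rounded scenarios of total size at most $\sqrt{k_0T}$ form a finite set $\Omega$, with code lengths $\ell$ such that
\begin{equation}\label{eq:code}
\sum_{\omega\in\Omega}e^{-\ell(\omega)}\le1,\qquad \ell(\omega)=O\big(kn|S|\ln(2knT)\big)\ \text{ if $\omega$ has total size }k.
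\end{equation}

Put $\lambda=\sqrt{k_0n|S|}$ and consider the following finite zero-sum game. The agent chooses a deterministic learning algorithm. His opponent chooses $\omega\in\Omega$ and a deterministic strategy of the principal. The agent pays
\begin{equation}\label{eq:payoff}
\bar U_T-\frac1T\sum_tW_1(P_t)-2\sqrt{\frac{nH^3}{T}}\Big(\lambda+\frac{\ell(\omega)}{\lambda}\Big).
\end{equation}

Fix a mixed strategy of the opponent and $\gamma\in(0,1)$. Before episode $t$, the agent conditions on his past trajectories $\tau_{<t}$. Let $\xi$ consist of the principal's strategy and the full past. The conditional law of $(\omega,\xi)$ is an instance of Lemma~\ref{lem:one}, and the agent plays the policy that the lemma provides.

By the chain rule and \eqref{eq:code},
\[
\sum_tI(\omega;\tau_t\mid\tau_{<t})\le\mathrm{Entropy}(\omega)\le\E[\ell(\omega)].
\]
Averaging the lemma over episodes and applying Jensen's inequality gives
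\[
\E\Big[\bar U_T-\frac1T\sum_tW_1(P_t)\Big]\le4\sqrt{\frac{nH^3\,\E[\ell(\omega)]}{T}}+\gamma H^2.
\]
Since $2\sqrt x\le\lambda+x/\lambda$, the expectation of \eqref{eq:payoff} is at most $\gamma H^2$. As $\gamma$ was arbitrary, the value of the game is at most zero.

By the minimax theorem, a single mixed strategy of the agent makes \eqref{eq:payoff} nonpositive against every choice of the opponent. By Kuhn's theorem it can be implemented by drawing each action from a distribution determined by the agent's history. A principal who knows the algorithm is therefore covered. Substituting $\lambda$ and \eqref{eq:code}, and adding the rounding error, gives the theorem.
\end{proof}

The dependence on $k$ and $T$ at $k_0=k$ is optimal up to the logarithm.

\begin{proposition}\label{prop:tight}
Let $H=|Z|=1$, $|A|\ge2$ and $T\ge k|A|$. For every learning algorithm there is a scenario of total size $k$ in which $W_1(P_t)=U^*(P_t)$ for all $t$, and
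$\bar U_T\ge\frac1T\sum_tU^*(P_t)+\Omega(\sqrt{k|A|/T})$.
\end{proposition}

\begin{proof}
Use problems with $d=1$ and $u=1-v$. These are Bernoulli bandits with $W_1=U^*=1-V^*$, so the principal's excess is the agent's regret. For $N\ge|A|$, every algorithm has expected regret $\Omega(\sqrt{|A|N})$ over $N$ rounds on some such bandit \cite{ACFS}. Split time into $k$ intervals of length at least $\lfloor T/k\rfloor$, and choose a hard instance for each interval in turn.
\end{proof}

\subsection{Lower Bound on the Principal's Utility}

Theorem~\ref{thm:main} holds for all problems at once. Applying it to auxiliary problems shows that the agent really does learn.

\begin{theorem}\label{thm:floor}
Consider a single problem of size $d$. Let the agent use the algorithm of Theorem~\ref{thm:main}, and let $\delta$ be as defined there with $k=d$.
\begin{enumerate}
\item[(a)] Against every principal, $\bar V_T\ge\min_\pi V^*(\pi)-\delta$.
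\item[(b)] If the principal repeats a commitment $\pi$, then $\bar V_T\ge V^*(\pi)-\delta$. She can thus make $\bar U_T$ at least $\underline{\OBJ}(\delta)-\varepsilon$, for any $\varepsilon>0$.
\item[(c)] If $H=1$, then against every principal, the agent's expected total gain from replacing each action $a$ by $\phi(z,a)$ is at most $2\delta T$, for every $\phi:Z\times A\to A$.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) Replace $u$ by $1-v$. Then $U(\pi,\rho)-\gap(\pi,\rho)=H-V^*(\pi)$ and $\bar U_T=H-\bar V_T$. Apply Theorem~\ref{thm:main} with $\kappa=1$.

(b) Consider the problem in which the principal's private information is the pair $(\theta,b)$, with law $\mu_s(\theta)\pi_s(b\mid\theta)$, and she has a single move. It has size $d$ and generates the same interaction, so (a) gives the first claim.

For the second claim, let $\bar\rho(a\mid s,z)$ be proportional to the expected number of visits to $(s,z,a)$ over all episodes. By induction on the step, the visit probabilities of $\bar\rho$ against $\pi$ are the actual average ones. Hence $\bar U_T=U(\pi,\bar\rho)$ and $\bar V_T=V(\pi,\bar\rho)$, so $\gap(\pi,\bar\rho)\le\delta$. Now choose $\pi$ nearly optimal for $\underline{\OBJ}(\delta)$.

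(c) Replace $u$ by $\frac12+\frac12\big(v(\theta,b,z,\phi(z,a))-v(\theta,b,z,a)\big)$. Then $U\le\frac12+\gap$, so $W_1\le\frac12$. The gain in question is $2T(\bar U_T-\frac12)$.
\end{proof}

\section{Efficient Learning without Private Information}\label{sec:efficient}

We now consider a single problem in which the agent has no private information. This means that $B=Z\times B_0$, the agent observes the first coordinate of the move (a \emph{signal}), and $p$ and $u$ depend only on $(s,\theta,b_0,a)$. This is the dynamic counterpart of the setting of \cite{LC}.

\subsection{History-Dependent Commitment}

We define \emph{plans} by backward induction. A plan at $s\in S_h$ specifies, for each $\theta$, a finitely supported lottery over three items: a signal from an arbitrary finite set, a move $b_0$, and a continuation plan for each $s'\in S_{h+1}$. The agent knows the plan, sees the signal, and acts. On arrival at $s'$, the continuation plan for $s'$ is announced and executed.

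Define $V^*$ and $\gap$ as before, now over all strategies of the agent. Let $U^\dagger$ and $W^\dagger_\kappa$ be the analogues of $U^*$ and $W_\kappa$ for plans at $s_1$. Commitments are plans, so $U^*\le U^\dagger$ and $W_\kappa\le W_\kappa^\dagger$. The next lemma is proved in Appendix~\ref{app:sens}.

\begin{lemma}\label{lem:plans}
$W_\kappa^\dagger=U^\dagger$ for all sufficiently large $\kappa$.
\end{lemma}

\begin{example}
At step 1 the agent works or shirks. Working pays the principal $1$ and the agent $0$. Shirking pays the principal $0$ and the agent $1/2$ on average. The state at step 2 records the choice. Both states lead to one state at step 3, where the principal may give the agent $1$ at no cost.

A commitment cannot reward work, so $U^*=0$. A plan can, so $U^\dagger=1$. A principal who rewards only work earns $1-o(1)$ from any no-regret agent. Thus the cap of Theorem~\ref{thm:main} cannot be combined with no regret in dynamic problems.
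\end{example}

The two benchmarks meet when promises are part of the state. Let the principal's move include a label for each possible next state, and treat (state, label) as the state. This does not change $U^\dagger$. With enough labels and signals, any given plan becomes a commitment.

\subsection{The Algorithm}

We use the following known result \cite{HP}; see also \cite{JLWY}. For every $N$ and $\eta\in(0,1)$ there is a bandit algorithm, polynomial-time per round, such that for any adaptively chosen $y_1,\dots,y_N\in[0,1]^A$, with probability at least $1-\eta$,
\begin{equation}\label{eq:bandit}
\max_{\phi:A\to A}\sum_{i=1}^N\big(y_i(\phi(a_i))-y_i(a_i)\big)=O\big(|A|\sqrt N\ln(2|A|N/\eta)\big).
\end{equation}
Set
\[
N=\big\lceil(TH|Z||A|/|S|)^{2/3}\big\rceil,\qquad
\eta=\frac1{2|S||Z|T^2},\qquad
\beta=\frac{CH|Z||A|\ln(2nT)}{\sqrt N}.
\]

\begin{mdframed}[frametitle={Block learning}]
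Initialize $w(s)=H-h+1$ for $s\in S_h$, and $w(\bot)=0$. Divide the visits to each state into consecutive blocks of $N$ visits. At a state $s\in S_h$:
\begin{enumerate}
\item[(1)] When a block begins, start a fresh copy of the bandit algorithm for each signal.
\item[(2)] On signal $z$, play the action chosen by the copy for $z$. Observe $(r,s')$, and give that copy the reward $(r+w(s'))/H$.
\item[(3)] When a block ends, let $\bar y$ be its average of $r+w(s')$. Set $w(s)=\min\{H-h+1,\ \bar y+\beta\}$.
\end{enumerate}
\end{mdframed}

\begin{theorem}\label{thm:efficient}
Suppose the agent has no private information and $T\ge|S|$. Block learning guarantees
\[
\bar U_T\le W_\kappa^\dagger+\kappa\delta^\dagger,\qquad
\delta^\dagger=O\Big(H^{5/3}(|Z||A|)^{2/3}(|S|/T)^{1/3}\ln(2nT)\Big),
\]
for every principal and every $\kappa\ge1$. If she repeats a commitment $\pi$, then $\bar V_T\ge V^*(\pi)-\delta^\dagger$. She can thus obtain $\underline{\OBJ}(\delta^\dagger)-\varepsilon$ for any $\varepsilon>0$.
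\end{theorem}

\begin{proof}
As before, we may take $\kappa=1$. Let $w_t$ be the table at the start of episode $t$. This is the table used for all rewards in that episode.

At a visit $i$ in episode $t$, imagine drawing $(r,s')$ independently for every action $a$, and put $Y_i(a)=r+w_t(s')\in[0,H]$. Let $\E_i$ denote expectation given everything before $\theta$ is drawn at that visit. Let $\mathcal G$ be the event that, for every completed block and every $\phi:Z\times A\to A$,
\begin{equation}\label{eq:good}
\sum_{i\in\text{block}}\E_i\big[Y_i(\phi(z_i,a_i))\big]\le\sum_{i\in\text{block}}Y_i(a_i)+N\beta.
\end{equation}
Appendix~\ref{app:conc} shows that $\Pr[\mathcal G]\ge1-1/T$.

\medskip\noindent\emph{Step 1: replay plans.}
We attach a plan to each completed block. Let $\pi_t(s)$ be the plan of the last block of $s$ completed before episode $t$. If there is none, let $\pi_t(s)$ be a default plan that always makes a fixed move and recommends a fixed action.

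The plan of a block picks one of its $N$ visits uniformly at random, say visit $i$ in episode $t$. Given $\theta$, it draws $(z,b_0)$ by the rule that the principal used at that visit. It draws $a$ from the distribution that the agent's algorithm would have used there on signal $z$. It sends the signal $(z,a)$, which recommends $a$, and its continuation plans are the $\pi_t(s')$.

On $\mathcal G$, we claim that $V^*(\pi_t(s))\le w_t(s)$ for all $t$ and $s$. We use backward induction on the layer. The bound $H-h+1$ is trivial, which covers default plans. Against the plan of a block, a best response maps the signal $(z,a)$ to an action $\phi(z,a)$ and then best responds to the announced continuation. By induction, its value is at most $\frac1N\sum_i\E_i[Y_i(\phi(z_i,a_i))]$. By \eqref{eq:good} this is at most $\bar y+\beta$, proving the claim.

Let $g_t(s)\in[0,2H]$ be the sum of both players' utilities under $\pi_t(s)$ when the agent obeys all recommendations. On $\mathcal G$, the claim gives
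\begin{equation}\label{eq:cert}
g_t(s_1)-w_t(s_1)\le W_1^\dagger.
\end{equation}

\medskip\noindent\emph{Step 2: the plans reproduce the actual utilities.}
Fix a state $s$. The value $g$ of a block's plan is the average of $\E_i[u+r+g_t(s')]$ over the block's visits, where $t$ is the episode of visit $i$. That value serves as $g_t(s)$ during the next block. Every completed block but the last is followed by $N$ visits, and fewer than $N$ visits lie outside completed blocks. Therefore
\[
\sum_{\text{visits to }s}g_t(s)\ge\sum_{\text{visits to }s}\E_i\big[u+r+g_t(s')\big]-4NH.
\]
Sum over states and take expectations. The $g_t$ terms telescope within each episode, leaving
\begin{equation}\label{eq:g}
\frac1T\sum_t\E[g_t(s_1)]\ge\bar U_T+\bar V_T-\frac{4NH|S|}{T}.
\end{equation}

Similarly, the first block of $s$ contributes at most $NH$ to the sum of $w_t(s)$ over visits, and every later block uses a value at most $\bar y+\beta$ of its predecessor. Hence
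\[
\sum_{\text{visits to }s}w_t(s)\le NH+\sum_{\text{visits to }s}\big(r+w_t(s')+\beta\big).
\]
Telescoping again,
\begin{equation}\label{eq:w}
\frac1T\sum_t\E[w_t(s_1)]\le\bar V_T+H\beta+\frac{NH|S|}{T}.
\end{equation}

Subtract \eqref{eq:w} from \eqref{eq:g}. Use \eqref{eq:cert} on $\mathcal G$, and $g_t-w_t\le2H$ elsewhere. This gives
\[
\bar U_T\le W_1^\dagger+\delta^\dagger,\qquad \delta^\dagger:=H\beta+\frac{5NH|S|+2H}{T},
\]
and $\delta^\dagger$ has the stated order by the choice of $N$.

\medskip\noindent\emph{Step 3: a fixed commitment.}
Suppose the principal repeats $\pi$. In \eqref{eq:good}, take $\phi(z,a)$ to be the optimal action against $\pi$ at $(s,z)$. Backward induction shows that, on $\mathcal G$, $w_t(s)$ is at least the agent's optimal value from $s$. Then \eqref{eq:w} gives $\bar V_T\ge V^*(\pi)-\delta^\dagger$. The last claim follows as in Theorem~\ref{thm:floor}(b).
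\end{proof}

\section{Applications to Specific Principal-Agent Problems}\label{sec:apps}

\subsection{Bayesian Stackelberg Games and Auctions}

Take $H=1$, let $Z$ be the agent's types, and let the principal have $d$ moves. For example, a seller chooses among $d$ mechanisms, and a buyer with a private value chooses a bid. The buyer sees only his value and his realized utility.

For the lower bound we use an inducibility gap, as in \cite{LC}. Let $(\pi^*,\alpha^*)$ attain $U^*$ with $\alpha^*$ a pure policy. Suppose some commitment $\pi'$ makes $\alpha^*$ better for the agent than every other pure policy by at least $G>0$.

\begin{corollary}
The agent has an algorithm with $\delta=\tilde O(|Z||A|\sqrt{d/T})$ against which the principal's optimal average utility is at most $U^*+\kappa\delta$, where $\kappa$ depends only on the game. If $\delta<G$, it is at least $U^*-2\sqrt{\delta/G}$.
\end{corollary}

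\begin{proof}
The upper bound is Theorem~\ref{thm:main} with Lemma~\ref{lem:sens}. For the lower bound, let $\varepsilon=\sqrt{\delta/G}$ and $\pi=(1-\varepsilon)\pi^*+\varepsilon\pi'$. Against $\pi$, every pure policy other than $\alpha^*$ has gap at least $\varepsilon G$. A policy with gap at most $\delta$ thus puts weight at most $\varepsilon$ on them, and gives the principal at least $U^*-2\varepsilon$. Apply Theorem~\ref{thm:floor}(b).
\end{proof}

So the asymmetric range found in \cite{LC} is available with private types too, at a cost polynomial in the number of types.

\subsection{Markov Persuasion}

Let $\theta$ be the sender's private information at each step, and let her move be a signal, so that $d=|\Theta||Z|$. The receiver is farsighted and his actions move the state. Theorems~\ref{thm:main} and \ref{thm:floor} give the following.

\begin{corollary}
There is a learning algorithm for the receiver, with $\delta=\tilde O(n\sqrt{H^3|S||\Theta||Z|/T})$, against which the optimal average utility of a sender without commitment power lies in $[\,\underline{\OBJ}(\delta),\ W_\kappa+\kappa\delta\,]$ for every $\kappa\ge1$. As $T\to\infty$, this range can be made to converge to $[\,\underline{\OBJ}(0),\,U^*]$.
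\end{corollary}

\subsection{Dynamic Contract Design}

Let the next state be the outcome of the agent's hidden action. A contract assigns a payment in $[0,1]$ to each outcome, and utilities are rescaled to $[0,1]$. Contracts are mixtures of the extreme contracts with payments in $\{0,1\}$, so $d$ is exponential in the number of outcomes. Theorem~\ref{thm:efficient} is unaffected by this. With Lemma~\ref{lem:plans} it gives the following.

\begin{corollary}
A polynomial-time learning algorithm holds the principal to $U^\dagger+\kappa\cdot\tilde O(\mathrm{poly}(n,H)\,T^{-1/3})$, where $\kappa$ depends only on the instance.
\end{corollary}

\section{Discussion}\label{sec:discussion}

The agreement between learning and best responding depends neither on a static environment nor on an uninformed agent. It also does not require low regret. An agent who sees only his own rewards can enforce the Stackelberg prediction, with an approximation error that is polynomial in the size of the problem and optimal in $T$.

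Several questions remain. The algorithm of Theorem~\ref{thm:main} is not efficient, and we do not know whether an efficient one exists for privately informed agents with bandit feedback. We have not determined the optimal dependence on $n$ and $H$, or on $d$ for a single problem. Without private information, the best rate that is independent of $d$ lies between $T^{-1/3}$ and $T^{-1/2}$. Finally, our agent's private information is drawn afresh at each step given the state. Private information that persists within an episode is not covered.

\appendix

\section{Proofs of Lemmas \ref{lem:sens} and \ref{lem:plans}}\label{app:sens}

\begin{proof}[Proof of Lemma~\ref{lem:sens}]
Commitments and policies form compact sets, on which $U$ and $\gap$ are continuous. Clearly $W_\kappa$ is nonincreasing and at least $U^*\ge0$. A maximizer for $W_\kappa$ therefore has gap at most $H/\kappa$. Every limit point of maximizers has gap zero, so $W_\kappa\downarrow U^*$.

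For each $\pi$, compactness likewise shows that the inner minimum in $\underline{\OBJ}(\delta)$ increases to its value at $\delta=0$. Taking the supremum over $\pi$ proves the second claim.

Let $H=1$. For fixed $\pi$, both $U$ and $\gap$ are affine in $\rho$, so pure policies suffice in the definition of $W_\kappa$. For a pure policy $\alpha$, the set
\[
\{(U(\pi,\alpha),x):\ \pi\text{ a commitment},\ \gap(\pi,\alpha)\le x\le1\}
\]
is a polytope. So $W_\kappa$ is the maximum of $U-\kappa x$ over finitely many vertices. For large $\kappa$, the vertices with $x>0$ give negative values. Those with $x=0$ give at most $U^*$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plans}]
Let $K_s$ be the set of triples $(U,V,w)$ such that some plan $\pi$ at $s$ and some strategy of the agent give utilities $U$ and $V$, and $V^*(\pi)\le w\le H$. Put $K_\bot=\{(0,0)\}\times[0,H]$. We show by backward induction that $K_s$ is a polytope.

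Write $c=(\theta,b_0)$ and omit the subscript $s$. We claim that $(U,V,w)\in K_s$ if and only if $w\le H$ and there are weights $f(c,a)\ge0$ with $\theta$-marginal $\mu_s$, and points $(U',V',w')_{c,a,s'}\in K_{s'}$, such that
\begin{align*}
U&=\sum_{c,a}f(c,a)\Big[u(c,a)+\sum_{s'}p(s'\mid c,a)\,U'_{c,a,s'}\Big],\\
V&=\sum_{c,a}f(c,a)\Big[v(c,a)+\sum_{s'}p(s'\mid c,a)\,V'_{c,a,s'}\Big],\\
w&\ge\sum_a\max_{a'}\sum_cf(c,a)\Big[v(c,a')+\sum_{s'}p(s'\mid c,a')\,w'_{c,a,s'}\Big].
\end{align*}

Given such data, let the plan draw $(b_0,a)$ according to $f$, recommend $a$, and continue with plans that witness the chosen points. Rename signals so that these continuation plans are distinct. The agent obeys and then follows the witnessing strategy. This yields $U$ and $V$, and the third line bounds his best-response value.

Conversely, given a plan and a strategy, let $f$ be the law of $(c,a)$. For each $s'$, average the continuation triples given $(c,a)$, taking the third coordinate to be the best-response value of the continuation plan. The averages lie in $K_{s'}$ by convexity. The right side of the third line is the value of a feasible strategy: sample $a$, play $a'$ instead, and then best respond. It is therefore at most $V^*(\pi)$. This proves the claim.

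The conditions are polyhedral in $f$ and the products $f(c,a)\cdot(U',V',w')_{c,a,s'}$, so $K_s$ is a polytope. Finally, $W_\kappa^\dagger$ is the maximum of $U-\kappa(w-V)$ over the vertices of $K_{s_1}$. For large $\kappa$ it is attained at a vertex with $w=V$, where the agent best responds.
\end{proof}

\section{Rounding the Scenarios}\label{app:round}

For a problem of size $d$, let $J=30dnH^2T^2$. Round each entry of $u$ to a multiple of $1/J$. Round each probability vector in $\mu,q,p$ to a probability vector whose entries are multiples of $1/J$. These vectors have length at most $2dn$, so each moves by at most $\zeta=1/(15H^2T^2)$ in total variation. Entries of $u$ also move by at most $\zeta$.

An episode has $3H$ draws by nature. Coupling them shows that $U(\pi,\rho)$ changes by at most $4H^2\zeta$, and $V(\pi,\rho)$ by at most $3H^2\zeta$. So $W_1$ changes by at most $10H^2\zeta$. Coupling all $3HT$ draws shows that $\bar U_T$ changes by at most $4H^2T\zeta$, for any strategies. The total is at most $14H^2T\zeta\le1/T$.

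The tables have at most $5dn|S|$ entries, each taking at most $J+1$ values. Describe an interval of a scenario by its length, the numbers $|\Theta|$ and $|B|$, and the rounded tables. Assign it the code length
\[
\ln(2T)+2\ln(2|\Theta|)+2\ln(2|B|)+5dn|S|\ln(J+1).
\]
Since $\sum_{j\ge1}(2j)^{-2}<1$, the sum of $e^{-\text{length}}$ over all descriptions of one interval is at most $1/2$. Let $\ell(\omega)$ be the sum of the code lengths of the intervals of $\omega$. Then $\sum_\omega e^{-\ell(\omega)}\le\sum_{j\ge1}2^{-j}=1$. Using $H\le n$ gives the bound on $\ell$ in \eqref{eq:code}.

\section{The Probability of the Event $\mathcal G$}\label{app:conc}

There are at most $|S|T$ blocks, each with $|Z|$ copies of the bandit algorithm. A copy that runs for fewer than $N$ rounds can be padded with zero reward vectors, so \eqref{eq:bandit} applies to it. By a union bound, with probability at least $1-1/(2T)$, every block and every $\phi:Z\times A\to A$ satisfy
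\[
\sum_i\big(Y_i(\phi(z_i,a_i))-Y_i(a_i)\big)=O\big(H|Z||A|\sqrt N\ln(2nT)\big).
\]

Now fix a block and $\phi$. The differences $\E_i[Y_i(\phi(z_i,a_i))]-Y_i(\phi(z_i,a_i))$ form a martingale difference sequence bounded by $H$, which we pad with zeros if the block is incomplete. Apply Azuma's inequality and a union bound over the blocks and the $|A|^{|Z||A|}$ maps $\phi$. With probability at least $1-1/(2T)$, all the sums of these differences are at most
\[
H\sqrt{2N\big(|Z||A|\ln|A|+\ln(2|S|T^2)\big)}.
\]
For $C$ large enough, the two bounds add up to at most $N\beta$. This proves \eqref{eq:good} with probability at least $1-1/T$.

\end{document}
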